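\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Which Friedmann universes admit a black hole of fixed area?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every equation of state $P=w\rho$ with $0\le w<1$ and every cosmological constant $\Lambda>0$, we prove the existence of smooth perfect fluid black holes whose event horizon keeps exactly the same area for all future time. The fluid fills the whole exterior, and far from the hole the spacetime is exactly a flat Friedmann universe. Killing's equation can be made to hold on the horizon to any prescribed order, although the metric is time dependent arbitrarily close to it. For $\Lambda=0$ the same is true of dust, whereas for $0<w\le1$ we prove a no-go theorem under a bound on the fluid velocity. Near the horizon we also obtain, for every $w\neq\pm1$, convergent expansions with Hawking's imaginary time period.
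\end{abstract}

\maketitle

\section{Introduction}

A black hole in an expanding universe is surrounded by matter whose density changes with time. It is natural to ask whether its horizon has to change as well. The two classical models leave this open for ordinary cosmic fluids. The Einstein--Straus hole \cite{ES} is static, but it is separated from the Friedmann--Lema\^itre--Robertson--Walker (FLRW) region by a vacuum cavity, and the matching requires zero pressure. McVittie's metric \cite{McV} can have a regular horizon of constant area when the Hubble rate has a positive limit \cite{KKM}, but its fluid obeys no equation of state $P(\rho)$. Davidson, Rubin and Verbin (DRV) \cite{DRV} therefore posed the problem for $P=w\rho$, and computed three orders of a formal near-horizon series.

Later work has pointed in both directions. Faraoni and Rinaldi argued that a static horizon in a time-dependent geometry is a naked singularity, so that black holes must couple to the expansion \cite{FR}. The regular embeddings of Ref.~\cite{Cadoni} have anisotropic sources and no static horizon. Rasulian and Ashoorioon \cite{RA} disputed the argument of Ref.~\cite{FR} and wrote down cosmological metrics with static horizons; see also Ref.~\cite{Nojiri}. In these the geometry is chosen first, and the resulting source is not a $P=w\rho$ fluid. The dust solutions of Ref.~\cite{RA} have horizons that become static only asymptotically. Static perfect fluids can surround a Killing horizon when $-1/3\le w<0$ \cite{MM}, but such exteriors do not evolve.

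In this work we construct, for the whole range $0\le w<1$, solutions that contain both a static event horizon and an exact FLRW region, with fluid everywhere in between. They extend to future infinity, so the horizon can be shown to be the event horizon. To our knowledge no such solution with $w>0$ was known.

Several ingredients are borrowed. We cross the horizon as Israel did for the Vaidya metric \cite{Israel}. That a perfect fluid may turn into null dust on a Killing horizon was observed in the static case by Maeda \cite{Maeda}. Solving backwards from infinity is the Fuchsian method \cite{KR,Rendall}, and vacuum black holes have been built backwards in Refs.~\cite{DHR,Hintz}. The velocity variable in Eq.~(\ref{Psi}) is Oliynyk's \cite{Oliynyk}.

The paper is arranged as follows. After examining the DRV solution, we write the field equations and state the main theorem. Two no-go theorems then show what a solution must look like. Next we construct the solutions, first near the horizon, then for dust, and then with pressure. Finally we establish their global structure.

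\subsection{The Davidson--Rubin--Verbin solution}

By a \emph{static horizon} we mean a spherically symmetric null hypersurface across which the metric is smooth and on which the areal radius $r$ is constant.

The DRV series is an expansion in a Rindler distance $x$, with coefficients built from $e^{\pm t/4M}$. In terms of the Kruskal-type coordinates $x_\pm=xe^{\pm t/4M}$, their final first and second harmonics give
\begin{equation}
\frac{r^2}{4M^2}=1+\left[\frac12+\frac{3(1-w)}{2(1+w)}\,\xi\right]x_+x_-+\frac{3\xi}{4}\left(x_+^2+x_-^2\right)+\dots,
\end{equation}
where $\xi$ is proportional to the density at $x=0$. The locus $x=0$ at finite $t$ is the single sphere $x_+=x_-=0$. The null hypersurfaces through it are tangent to $x_\pm=0$, and their area changes at second order unless $\xi=0$. Thus the DRV horizon is static on one sphere only. Section~\ref{nogo1} shows that this cannot be repaired as long as the four-velocity is regular there.

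\subsection{Setup and Field Equations}

We set $G=1$ and take the speed of light to be one. The equations are
\begin{equation}
G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi T_{\mu\nu},\qquad
T_{\mu\nu}=(1+w)\rho\,U_\mu U_\nu+w\rho\,g_{\mu\nu},\qquad U^\mu U_\mu=-1,
\label{EE}
\end{equation}
with $w\ne-1$. Fix $\Lambda\ge0$ and $M>0$ with $9\Lambda M^2<1$. Let $g_0$ be the Schwarzschild(--de Sitter) metric, with $f_0=1-2M/r-\Lambda r^2/3$. Let $r_h$ be the smallest positive zero of $f_0$, and let $\kappa=f_0'(r_h)/2>0$. Throughout, $O(X^j)$ means $X^j$ times a smooth function or tensor.

\medskip
\noindent\textbf{Main theorem.} \emph{Suppose that $\Lambda>0$ and $0\le w<1$, or that $\Lambda=w=0$. For each integer $N\ge1$ there is a smooth spherically symmetric spacetime, with a null hypersurface $\mathcal H=\{X=0\}$ and exterior $\{X<0\}$, that has the following properties.}

\emph{(i) Equations (\ref{EE}) hold with $\rho>0$ everywhere off $\mathcal H$, and $T_{\mu\nu}$ is smooth across $\mathcal H$.}

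\emph{(ii) Beyond a certain outgoing light cone the solution is exactly an expanding flat FLRW universe.}

\emph{(iii) $\mathcal H$ is static, with $r=r_h$ and future complete generators. It is the event horizon: every exterior point lies on a future complete outgoing light ray along which $r\to\infty$, while a causal curve that reaches $\mathcal H$ never returns and stays at $r\le r_h$.}

\emph{(iv) Near $\mathcal H$ one has $g-g_0=O(X^{2N-2})$ and $\mathcal L_Kg=O(X^{2N-2})$, where $K$ is the static Killing field of $g_0$. Nevertheless $g$ is not stationary in any spherically symmetric open set near $\mathcal H$.}
\medskip

For dust the exterior extends back to the big bang. For $w>0$ it is the future of a spacelike slice that starts inside the hole and ends as a slice of constant cosmic time.

We use outgoing Bondi coordinates,
\begin{equation}
ds^2=-e^{2\beta}f\,du^2-2e^\beta du\,dr+r^2d\Omega^2,\qquad f=1-\frac{2m}{r}-\frac{\Lambda r^2}{3},
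\label{Bondi}
\end{equation}
and describe the radial flow by one function $z>0$:
\begin{equation}
U^u=e^{-\beta}z,\qquad U^r=\frac{1-fz^2}{2z},\qquad
U_\mu dx^\mu=-e^\beta E\,du-z\,dr,\qquad E=\frac{1+fz^2}{2z}.
\end{equation}
Subscripts on scalars denote derivatives. The Einstein equations in the $(u,r)$ plane are $\beta_r=4\pi rT_{rr}$, $m_r=-4\pi r^2T^u{}_u$ and $m_u=4\pi r^2T^r{}_u$, that is,
\begin{gather}
\beta_r=4\pi(1+w)r\rho z^2,\qquad m_r=2\pi r^2\rho\left[1-w+(1+w)fz^2\right],
\label{grav}\\
\mathcal C\equiv e^\beta m_u+4\pi(1+w)e^{2\beta}r^2\rho EU^r=0.
\label{con}
\end{gather}
Put $n=\rho^{1/(1+w)}$. The fluid equations are $\nabla_\mu(nU^\mu)=0$ and $U^\mu\nabla_{[\mu}(n^wU_{\nu]})=0$. For radial flow the second says that $n^wU_\mu dx^\mu$ is closed. Hence
\begin{equation}
\partial_u(r^2nz)+\partial_r(e^\beta r^2nU^r)=0,\qquad
\partial_u(n^wz)-\partial_r(e^\beta n^wE)=0.
\label{fluid}
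\end{equation}

The constraint (\ref{con}) propagates in $r$. With $p=r^2nz$ and $q=n^wz$, Eqs.~(\ref{grav}) and (\ref{fluid}) give, respectively,
\begin{align*}
m_{ru}+\beta_rm_u&=2\pi(1-w)r^2\rho_u+2\pi(1+w)f\,(pq)_u,\\
e^{-\beta}\partial_r(e^{2\beta}r^2\rho EU^r)&=r^2nU^rq_u-n^wEp_u=-\frac{1-w}{2(1+w)}r^2\rho_u-\frac f2(pq)_u .
\end{align*}
Therefore
\begin{equation}
\partial_r\mathcal C=0.
\label{prop}
\end{equation}
Once $\mathcal C=0$, the angular Einstein equation follows from the $r$ component of the contracted Bianchi identity.

Define
\begin{equation}
D=2z^2e^{-\beta}\partial_u,\qquad k=f_r+f\beta_r=\frac{2m}{r^2}-\frac{2\Lambda r}{3}-4\pi(1-w)r\rho .
\end{equation}
Written out, Eqs.~(\ref{fluid}) are
\begin{equation}
\begin{split}
D\ln(nz)+(1-fz^2)\partial_r\ln(r^2n)-(1+fz^2)\partial_r\ln z+\beta_r-kz^2&=0,\\
D\ln(n^wz)-w(1+fz^2)\partial_r\ln n+(1-fz^2)\partial_r\ln z-\beta_r-kz^2&=0.
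\end{split}
\label{AB}
\end{equation}
They can be solved for the $r$ derivatives wherever
\begin{equation}
\Delta\equiv(1-fz^2)^2-w(1+fz^2)^2\neq0.
\end{equation}
For $0<w<1$ let $c=\sqrt w$ be the sound speed, and set
\begin{equation}
I_\pm=\pm c\ln n-\ln z,\qquad \Delta_\pm=1\pm c-(1\mp c)fz^2,\qquad \Delta=\Delta_+\Delta_- .
\end{equation}
Multiplying the first of Eqs.~(\ref{AB}) by $\pm c$ and subtracting the second gives the diagonal form
\begin{equation}
\Delta_\pm\partial_rI_\pm+(1\mp c)DI_\pm=\mp\frac{2c}{r}(1-fz^2)-(1\pm c)\beta_r-(1\mp c)kz^2 .
\label{char}
\end{equation}
Where $\Delta_\pm>0$ both sound waves move towards larger $r$, and we can use $r$ as the evolution variable.

We shall need three standard facts about quasilinear symmetric hyperbolic systems, in particular diagonal ones, with smooth coefficients on a circle \cite{Kato}. Smooth data have a unique local smooth solution. This solution continues as long as it stays in a compact subset of the domain of the coefficients and its first derivative stays bounded. If it exists on a closed interval, then all sufficiently close smooth data have nearby solutions on the same interval.

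\section{No-go theorems}

\subsection{The case of a regular four-velocity}
\label{nogo1}

We first prove that \emph{if $\rho$ and $U^\mu$ are $C^1$ up to a static horizon, then $\rho$ vanishes in a neighborhood of it.}

Let $\ell$ be an affinely parametrized generator. The Raychaudhuri equation reads
\begin{equation}
\ddot r=-4\pi r\,T_{\mu\nu}\ell^\mu\ell^\nu=-4\pi r(1+w)\rho\,(U_\mu\ell^\mu)^2 .
\label{Ray}
\end{equation}
Since $r$ is constant and $U_\mu\ell^\mu\ne0$, we get $\rho=0$ on the horizon. The flow lines cross the horizon transversally and fill a neighborhood of it. Along each of them $\rho$ obeys the linear equation $U^\mu\partial_\mu\rho=-(1+w)\rho\nabla_\mu U^\mu$, so it vanishes identically.

This elementary argument leaves one alternative to a vacuum cavity: the fluid variables must degenerate on the horizon while $T_{\mu\nu}$ stays smooth. In our solutions the flow lines become tangent to the null generators.

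\subsection{The $\Lambda=0$, $w>0$ case}

Let $0<w\le1$. Suppose that the fluid is smooth with $\rho>0$ outside a connected static horizon $\mathcal H$, and that the exterior, modulo rotations, is simply connected. Near each point of $\mathcal H$ take regular double null coordinates $(X,v)$ with $\mathcal H=\{X=0\}$, and assume that
\begin{equation}
U^X\ \text{and}\ XU^v\ \text{are locally bounded.}
\label{bound}
\end{equation}
Near a Schwarzschild horizon this holds for any radial flow of bounded Killing energy per unit mass. It also holds for all the solutions constructed below.

We prove that \emph{the velocity potential $\psi$, defined by $d\psi=-n^wU_\mu dx^\mu$, is bounded above on the part of the exterior that can send signals to $\mathcal H$.}

By the first equality in Eq.~(\ref{Ray}), $T_{vv}$ vanishes on $\mathcal H$. Since the metric is smooth, locally $|T_{vv}|\le C|X|$ and $|T_{XX}|\le C$. The normalization of $U^\mu$ gives
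\begin{equation}
T_{XX}T_{vv}=\tfrac14(1+w)^2\rho^2g_{Xv}^2 .
\end{equation}
Hence $n^w\le C|X|^\delta$ with $\delta=w/(2+2w)>0$. By Eq.~(\ref{bound}),
\begin{equation}
|\psi_X|\le C|X|^{\delta-1},\qquad |\psi_v|\le C|X|^\delta .
\end{equation}
The first inequality shows that $\psi$ extends continuously to $\mathcal H$. The second shows that it takes a constant value $\psi_{\mathcal H}$ there. But $\psi$ increases along future directed causal curves, so $\psi\le\psi_{\mathcal H}$ in the past of $\mathcal H$, as claimed.

In a flat FLRW universe with $\Lambda=0$ one has $\rho\propto t^{-2}$, and
\begin{equation}
\psi=\int\rho^{w/(1+w)}dt\propto\int t^{-2w/(1+w)}dt\longrightarrow\infty .
\end{equation}
The same divergence occurs along any flow line with $\rho\ge Ct^{-2}$ as its proper time $t\to\infty$. Such a universe has no cosmological event horizon. We conclude that \emph{for $\Lambda=0$ and $0<w\le1$, no static horizon satisfying Eq.~(\ref{bound}) can remain forever within reach of signals from a comoving observer of the FLRW region.} The obstruction is absent for $w=0$, where $\delta=0$, and for $\Lambda>0$, where the integral converges. These are the cases of the main theorem.

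\section{Dynamics: Construction of the Solutions}

\subsection{The horizon and its harmonic expansion}
\label{hor}

We look for an outflow whose density decays like $e^{-2N\kappa u}$. Put
\begin{equation}
X=-e^{-\kappa u},\qquad \rho=X^{2N}\tilde n^{1+w},\qquad \lambda=\frac{2N\kappa}{1+w}.
\end{equation}
Then $\partial_u=-\kappa X\partial_X$ and $\partial_u\ln n=-\lambda-\kappa X\partial_X\ln\tilde n$. Equations (\ref{grav}) and (\ref{AB}) become a system for $(\beta,m,\ln\tilde n,\ln z)$ whose coefficients are analytic across $X=0$. We call it the \emph{reduced system}. For $X>0$ it is again equivalent to the original one, with $u=-\kappa^{-1}\ln X$.

Suppose we have a smooth solution of the reduced system, with $\mathcal C=0$, for $X$ near $0$ and $r$ in an interval around $r_h$. Suppose also that
\begin{equation}
\beta=O(X^{2N}),\qquad m-M=O(X^{2N}).
\label{flat}
\end{equation}
By Eq.~(\ref{grav}), the Taylor coefficients of $\beta$ and $m$ in $X$ of order below $2N$ do not depend on $r$. It is thus enough to check Eq.~(\ref{flat}) at one radius, or for the limits of these coefficients as $r\to\infty$.

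Introduce a coordinate $Y$ by
\begin{equation}
r=r_h-XY .
\label{Y}
\end{equation}
This opens the single point $(X,r)=(0,r_h)$ into the whole line $X=0$. The metric becomes
\begin{equation}
ds^2=-\frac{2e^\beta}{\kappa}dX\,dY-\frac{e^\beta\left[e^\beta f-2\kappa(r-r_h)\right]}{\kappa^2X^2}\,dX^2+r^2d\Omega^2 .
\label{ext}
\end{equation}
Now $f_0-2\kappa(r-r_h)$ is $(r-r_h)^2=X^2Y^2$ times an analytic function of $r$, and $e^\beta f-f_0=O(X^{2N})$. So the metric (\ref{ext}) is smooth and nondegenerate at $X=0$, and $g-g_0=O(X^{2N-2})$. In particular the Einstein tensor is smooth, and so are $T_{\mu\nu}$ and all curvature invariants. Since
\begin{equation}
XU_\mu dx^\mu=\kappa^{-1}e^\beta E\,dX-Xz\,dr,
\end{equation}
the matter on $X=0$ is null dust moving along the generators if $N=1$, and vanishes if $N\ge2$.

The vector $\nabla X=-\kappa e^{-\beta}\partial_Y$ is a null gradient, and $\beta=0$ at $X=0$. Hence $\mathcal H=\{X=0\}$ is null, and $Y\in\mathbb R$ is an affine parameter on it. By Eq.~(\ref{Y}), $r=r_h$ on all of $\mathcal H$. The field
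\begin{equation}
K=\partial_u=\kappa(Y\partial_Y-X\partial_X)
\end{equation}
is Killing for $g_0$, and $KX=-\kappa X$. Therefore $\mathcal L_Kg=O(X^{2N-2})$.

Close to $\mathcal H$ we have $|f|z^2<1$, so $EU^r>0$, and Eq.~(\ref{con}) gives $m_u\ne0$ for $X\ne0$. The scalars $r$ and $m$ then have independent gradients. A timelike Killing field, averaged over rotations, would be a nonzero vector in the $(u,r)$ plane annihilating both, which is impossible. This proves property (iv), and the first sentence of (iii), for every solution obeying Eq.~(\ref{flat}).

Such solutions exist locally \emph{for every $w\ne\pm1$ and every $\Lambda\ge0$}. On $r=r_h$ take $\beta=0$ and any positive analytic functions $\tilde n(X)$, $z(X)$. There the constraint is the regular ordinary differential equation
\begin{equation}
\kappa m_X=4\pi(1+w)r_h^2X^{2N-1}\tilde n^{1+w}EU^r,\qquad m(0)=M,
\end{equation}
whose solution obeys Eq.~(\ref{flat}). At $(0,r_h)$ we have $\Delta=1-w\ne0$. The Cauchy--Kovalevskaya theorem then gives an analytic solution for $|X|,|r-r_h|<\epsilon$, and $\mathcal C=0$ by Eq.~(\ref{prop}). In the coordinates $(X,Y)$ this domain is a neighborhood of the entire horizon. Outside the horizon, each of $\beta$, $m$, $z$, $\rho$ is a convergent series
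\begin{equation}
\sum_{j\ge0}c_j(r)\,e^{-j\kappa u}.
\end{equation}
These solutions are therefore invariant under $u\to u+2\pi i/\kappa$. This is the Hawking periodicity that DRV found in their first three harmonics, here established to all orders.

\subsection{The $w=0$ case}

For dust the global solution lies in the marginally bound Lema\^itre--Tolman--Bondi family \cite{LTB}, with a delayed bang as in the lagging cores of Ref.~\cite{Novikov}. This family can be written as
\begin{gather}
ds^2=-dt^2+\left(dr-\sqrt{1-f}\,dt\right)^2+r^2d\Omega^2,\qquad \rho=\frac{m_r}{4\pi r^2},\\
t=t_B(m)+\Theta(m,r),\qquad \Theta(m,r)=\int_0^r\left(\frac{2m}{r'}+\frac{\Lambda r'^2}{3}\right)^{-1/2}dr' .
\label{LTB}
\end{gather}
Pick any $m_1>M$. Choose $t_B$ smooth and nonincreasing on $(M,\infty)$, with $t_B=0$ for $m\ge m_1$ and
\begin{equation}
t_B=-\frac{1}{2N\kappa}\ln\frac{m-M}{M}\qquad\text{for $m$ near $M$}.
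\end{equation}
As a function of $m$, the sum $t_B+\Theta$ has negative derivative and runs from $\infty$ to $0$. So $m(t,r)$ is smooth for all $t,r>0$, and $\rho>0$. The region $m\ge m_1$ is flat FLRW, which gives (ii).

With $X=-e^{-\kappa t}$, Eq.~(\ref{LTB}) near $m=M$ reads
\begin{equation}
m=M+MX^{2N}e^{2N\kappa\Theta(m,r)} .
\end{equation}
By the implicit function theorem, $m$ is analytic in $(X,r)$ across $X=0$ and even in $X$, and $m-M=O(X^{2N})$. The substitution (\ref{Y}) gives
\begin{equation}
ds^2=-\frac{2\sqrt{1-f}}{\kappa}dX\,dY-\frac{f+2\kappa XY\sqrt{1-f}}{\kappa^2X^2}dX^2+(X\,dY+Y\,dX)^2+r^2d\Omega^2 .
\end{equation}
Since $f=-2\kappa XY+O(X^2)$, this metric is analytic at $X=0$. Its $(X,Y)$ block has determinant $-\kappa^{-2}$, and it differs from its vacuum value by $O(X^{2N-2})$. On $X=0$ we have $g_{YY}=\partial_Xg_{YY}=0$ and $g_{XY}=-1/\kappa$, so this hypersurface is null with affine parameter $Y$. As $m_t\ne0$, property (iv) follows as before.

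Attach to the exterior a collar of the horizon with $X\ge0$, $Y>0$. There $r\le r_h$, and the null hypersurface $X=0$ can be crossed only towards increasing $X$. In the exterior, outgoing rays obey $dr/dt=1+\sqrt{1-f}>1$, so $r\to\infty$ along each of them. By Eq.~(\ref{Ray}), $r$ is concave in the affine parameter, so these rays are complete. This proves the main theorem for $w=0$.

\subsection{The $0<w<1$ case: far region}

With pressure no general solution is available, and we must exclude shocks for an infinite time. We prescribe the solution at $r=\infty$ and solve towards smaller $r$. Choose units with $\Lambda=3$, and set
\begin{equation}
s=\ln r,\qquad z=\frac{e^{-\varphi}}{r},\qquad \tilde n=\frac{e^\sigma}{r^3},\qquad Q_\pm=\varphi\pm c\sigma,\qquad
\theta=-\frac f{r^2}=1-\frac1{r^2}+\frac{2m}{r^3}.
\end{equation}
Then
\begin{gather*}
I_\pm=Q_\pm+(1\mp3c)s\mp c\lambda u,\qquad \Delta_\pm=1\pm c+(1\mp c)\theta e^{-2\varphi},\\
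k/r=-2\theta-2r^{-2}+6mr^{-3}-4\pi(1-w)\rho .
\end{gather*}
Substituting in Eqs.~(\ref{char}) and (\ref{grav}), we obtain
\begin{gather}
\partial_sQ_\pm=S_\pm\!\left(\varphi-\tfrac12\ln\theta\right)+\frac{2e^{-2\varphi}}{\Delta_\pm}
\left\{(1\mp c)\left[\frac{e^{-\beta}}{r}\left(\kappa X\partial_XQ_\pm\pm c\lambda\right)+\frac1{r^2}-\frac{3m}{r^3}\right]\mp4\pi c(1\pm c)\rho\right\},
\label{Q}\\
\partial_s\beta=4\pi(1+w)\rho e^{-2\varphi},\qquad
\partial_sm=2\pi r^3\rho\left[1-w-(1+w)\theta e^{-2\varphi}\right],
\label{bm}
\end{gather}
where
\begin{equation}
S_\pm(\varphi)=\frac{(3w-1)\tanh\varphi}{1\pm c\tanh\varphi},\qquad
S_\pm'(\varphi)=(3w-1)\frac{1-\tanh^2\varphi}{(1\pm c\tanh\varphi)^2}.
\end{equation}
The identity $(1\pm cx)^2-(1-w)(1-x^2)=(c\pm x)^2$ shows that the last fraction is at most $1/(1-w)$. Hence, for all real $\varphi$,
\begin{equation}
S_\pm'\ge-\gamma,\qquad \gamma\equiv\max\left\{0,\frac{1-3w}{1-w}\right\},\qquad 1-3w\le\gamma<1 .
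\label{gamma}
\end{equation}
This is the key inequality. Going backwards in $s$, errors grow at a rate of at most $\gamma$, while the terms that produce them decay at a rate arbitrarily close to one. The forward instability of FLRW fluids with $w>1/3$ \cite{Rendall,Oliynyk} therefore causes no difficulty.

\subsubsection*{Data at infinity}

The leading system $\partial_sQ_\pm=S_\pm(\varphi)$ is solved by $Q^0_\pm=\varphi_0\pm c\sigma_0$, where
\begin{equation}
\Psi(\varphi_0)\equiv\frac{\sinh\varphi_0}{\cosh^w\varphi_0}=b(X)\,r^{3w-1},\qquad e^{\sigma_0}=\frac{\nu(X)}{\cosh\varphi_0}.
\label{Psi}
\end{equation}
Here $b$ and $\nu>0$ are free functions. The map $\Psi$ is a diffeomorphism of $\mathbb R$, with $\Psi'=(1-w\tanh^2\varphi)\cosh^{1-w}\varphi$.

Work on $-5\le X\le2$. Let $B(x)=\exp[-x^2/(1-x^2)]$ for $|x|<1$, and $B=0$ otherwise. Take $\nu$ smooth and positive, with $\nu=|X|^{(3-\lambda)/\kappa}$ for $X\le-2$, and put
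\begin{equation}
b=b_0B(2X)-b_1B(2X+3),\qquad
\mu(X)=M+\frac{4\pi(1+w)}{\kappa}\int_0^Xx^{2N-1}\nu(x)^{1+w}b(x)\,dx .
\label{data}
\end{equation}
The function $\mu$ will be the limit of $m$ as $r\to\infty$. The constant $b_0=b(0)>0$ is fixed in Sec.~\ref{near}. Given $b_0$, we take the unique $b_1>0$ for which $\mu(-2)=0$. Then $b=\mu=0$ for $X\le-2$. The second bump is an inward-moving shell. It is needed because in an FLRW universe with pressure, $m=4\pi\rho r^3/3$ tends to zero at future infinity.

\subsubsection*{An existence lemma}

Consider smooth functions of $(s,X,W)$, defined for large $s$, for $X$ in a compact interval, and for $|W|\le1$ in the maximum norm. Call such a function \emph{tame} if it and each of its derivatives in $(X,W)$ are bounded by a multiple of $e^{\delta s}$, for every $\delta>0$.

\medskip
\noindent\textbf{Lemma.} \emph{Consider the system}
\begin{equation}
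\partial_sW_i+e^{-s}a_i\,\partial_XW_i=G_i+e^{-s}F_i,
\label{Fuchs}
\end{equation}
\emph{where $a_i$, $F_i$, $G_i$ are tame, $|a_i|\le a_*$, and $G(s,X,0)=0$. Suppose that $A=\partial G/\partial W$ is bounded and that, for some $0\le\gamma<1$,}
\begin{equation}
-A_{ii}+\sum_{j\ne i}|A_{ij}|\le\gamma\quad\text{\emph{for all }}i.
\label{row}
\end{equation}
\emph{Then on any compact interval interior to the range of $X$ there is a smooth solution for $s\ge s_0$, with $s_0$ large, such that}
\begin{equation}
|\partial_X^jW|\le C_{j,\eta}\,e^{-\eta s}\qquad\text{\emph{for all }} j\ge0,\ \eta<1 .
\label{decay}
\end{equation}
\emph{Any $C^1$ solution $W'$ on $X_1\le X\le X_2$, $s\ge s_0$ with $|W'|\le\min(1,Ce^{-s})$ equals $W$ for $X_1+a_*e^{-s}\le X\le X_2-a_*e^{-s}$.}
\medskip

\noindent\emph{Proof.} Compose the coefficients with a smooth periodic function of $X$ that is the identity on the given interval. The hypotheses are preserved, and $X$ now lives on a circle. Write $\|\cdot\|$ for the maximum over $X$ and $i$.

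First let $Z$ solve $\partial_sZ_i+e^{-s}a_i\partial_XZ_i=(AZ)_i+h_i$, where $A$ is bounded and obeys Eq.~(\ref{row}). Choose a constant $\Gamma\ge\sup A_{ii}$. The absolute row sums of $\Gamma\mathbb I-A$ are at most $\Gamma+\gamma$. Integrating $e^{-\Gamma s}Z_i$ along the $i$th characteristic gives, for $s\le s_1$,
\[
e^{-\Gamma s}\|Z(s)\|\le e^{-\Gamma s_1}\|Z(s_1)\|+\int_s^{s_1}e^{-\Gamma s'}\left[(\Gamma+\gamma)\|Z\|+\|h\|\right]ds' .
\]
By Gronwall's inequality,
\begin{equation}
e^{\gamma s}\|Z(s)\|\le e^{\gamma s_1}\|Z(s_1)\|+\int_s^{s_1}e^{\gamma s'}\|h(s')\|\,ds' .
\label{est}
\end{equation}

Now solve Eq.~(\ref{Fuchs}) backwards from $W(s_1)=0$, for as long as $\|W\|<1$ and $\|\partial_XW\|<1$. We prove Eq.~(\ref{decay}) for all $\gamma<\eta<1$ by induction on $j$, with constants independent of $s_1$ and of the length of this interval.

For $j=0$ write $G=\bar AW$, where $\bar A$ is the average of $A$ over the segment from $0$ to $W$. Condition (\ref{row}) is convex, so it holds for $\bar A$. Since $\|e^{-s}F\|\le Ce^{-\eta s}$, Eq.~(\ref{est}) gives the claim.

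For $j\ge1$ differentiate the system $j$ times and set $Z=\partial_X^jW$. Apart from $AZ$, each term coming from $G$ is a tame factor times a nonempty product of lower derivatives $\partial_X^lW$, $0\le l<j$. For the term with no derivative on $W$, this uses $G(s,X,0)=0$. Every other term in $h$ is $e^{-s}$ times a tame factor times a product of derivatives of order at most $j$. Once one factor $\partial_XW$, if present, is bounded by one, that product is at most linear in $Z$. Using the induction hypothesis with a slightly larger $\eta$, we get
\[
\|h\|\le Ce^{-\eta s}(1+\|Z\|).
\]
As $e^{-\eta s}$ is integrable, Eq.~(\ref{est}) and Gronwall's inequality give $\|Z\|\le Ce^{-\eta s}$.

Choose $s_0$ so that the bounds for $j=0,1$ are below $1/2$ when $s\ge s_0$. The solution then continues down to $s_0$ for every $s_1$. Its $s$ derivatives are controlled by the equation. By the Arzel\`a--Ascoli theorem, a subsequence converges as $s_1\to\infty$ to a smooth solution obeying Eq.~(\ref{decay}).

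Finally, $Z=W-W'$ solves a linear system with speeds $e^{-s}a_i(W')$, an averaged matrix $\bar A$, and $\|h\|\le Ce^{-s/2}\|Z\|$. Characteristics that start in the stated region stay in it as $s$ increases, so Eq.~(\ref{est}) holds with norms taken over that region. Thus $e^{\gamma s}\|Z(s)\|\le Ce^{\gamma s_1}\|Z(s_1)\|$, which tends to zero as $s_1\to\infty$. \hfill$\square$

\subsubsection*{Application of the lemma}

Take as unknowns
\begin{equation}
W=(W_+,W_-,W_3,W_4)=\left(Q_+-Q_+^0,\ Q_--Q_-^0,\ \beta,\ r^{-\gamma}(m-\mu)\right).
\end{equation}
Equations (\ref{Q}) and (\ref{bm}) have the form (\ref{Fuchs}), with
\begin{gather*}
G_\pm=S_\pm\!\left(\varphi_0+\tfrac12(W_++W_-)\right)-S_\pm(\varphi_0),\qquad G_3=0,\qquad G_4=-\gamma W_4,\\
a_\pm=-2(1\mp c)\kappa Xe^{-2\varphi-\beta}/\Delta_\pm,\qquad a_3=a_4=0,
\end{gather*}
and with all remaining terms collected in $e^{-s}F_i$. In the rows $\pm$, the left side of Eq.~(\ref{row}) is $\max(0,-S'_\pm)\le\gamma$. In the other two rows it is $0$ and $\gamma$. It remains to check tameness.

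We begin with $\varphi_0$, which itself grows at most linearly in $s$. The $j$th derivative of $\Psi^{-1}$ is $\cosh^{-j(1-w)}\varphi$ times a smooth function of $\tanh\varphi\in[-1,1]$. Moreover,
\begin{equation}
\max(1,|\Psi|)\le\cosh^{1-w}\varphi\le1+|\Psi| .
\label{cosh}
\end{equation}
So this derivative is bounded by $C_j(1+|\Psi|)^{-j}$ for $j\ge1$. By the chain rule, each $X$ derivative of $\varphi_0$ is bounded by a sum of products of factors
\begin{equation}
\frac{|b^{(l)}|\,r^{3w-1}}{1+|b|\,r^{3w-1}} .
\label{factor}
\end{equation}
These are bounded if $w\le1/3$. For $w>1/3$, note that each derivative of $B$ is $B$ times a rational function, and that the two bumps in $b$ have disjoint supports. Hence $|b^{(l)}|\le C_{l,\delta}|b|^{1-\delta}$ for every $0<\delta<1$, and the factor (\ref{factor}) is at most $Cr^{(3w-1)\delta}$. So $\varphi_0$ is tame, and with it $\sigma_0$ and $Q^0_\pm$.

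Next, $m/r$ and $r^2(\theta-1)$ are tame, and $1/2\le\theta\le2$ for large $s$. For such $\theta$ and all real $\varphi$, the functions $S_\pm$ and $e^{-2\varphi}/\Delta_\pm$ are bounded together with all their derivatives. By Eqs.~(\ref{cosh}) and (\ref{gamma}),
\begin{equation}
r^3\rho\cosh^2\varphi\le Cr^{-3w}\cosh^{1-w}\varphi_0\le C\left(r^{-3w}+r^{-1}\right)\le Cr^{\gamma-1}.
\label{rho}
\end{equation}
Differentiating $\rho$ or $\rho e^{-2\varphi}$ only multiplies this bound by tame factors, so $r^{4-\gamma}\rho$ and $r^{4-\gamma}\rho e^{-2\varphi}$ are tame. Inspection of Eqs.~(\ref{Q}) and (\ref{bm}) now shows that $a_i$, $F_i$, $G_i$ are tame, and that $a_i$ and $A$ are bounded.

The lemma gives a smooth solution of the reduced system for $-4\le X\le1$ and $r\ge R$, for some $R\ge2$. By Eq.~(\ref{decay}), $\beta\to0$ and $m\to\mu$ with all $X$ derivatives. Since $\mu-M=O(X^{2N})$, Eq.~(\ref{flat}) holds.

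To verify the constraint, take $\gamma<\eta<1$. Equations (\ref{Psi}), (\ref{decay}) and (\ref{rho}) give
\begin{equation}
r^2\rho EU^r=\tfrac14r^4\rho\left(e^{2\varphi}-\theta^2e^{-2\varphi}\right)=X^{2N}\nu^{1+w}b+O(r^{\gamma-\eta}).
\end{equation}
Thus $\mathcal C\to-\kappa X\mu'+4\pi(1+w)X^{2N}\nu^{1+w}b$, which is zero by Eq.~(\ref{data}). By Eq.~(\ref{prop}), $\mathcal C$ vanishes identically.

\subsubsection*{The Friedmann region}

Write the flat FLRW metric as $a^2(-d\tau^2+d\chi^2+\chi^2d\Omega^2)$, with $n=a^{-3}$ and Hubble rate $H=(1+8\pi\rho/3)^{1/2}$. Take $\tau=-\int_a^\infty da/(a^2H)$, so that $0<-\tau\le1/a$. With $r=a\chi$ and $e^{-u}=\chi-\tau$, the metric has the form (\ref{Bondi}), where
\begin{equation}
z=\frac1{1+Hr},\qquad e^\beta=ae^{-u}z,\qquad m=\frac{4\pi}{3}\rho r^3,\qquad e^\sigma=\chi^3|X|^{-\lambda/\kappa}.
\end{equation}
On $-4\le X\le-2$ we have $\chi=|X|^{1/\kappa}+O(1/r)$. Therefore $\varphi$, $\beta$ and $\sigma-\ln\nu$ are $O(1/r)$, and $r^{-\gamma}m=O(r^{-\gamma-3w})=O(1/r)$. Since $b=\mu=0$ on this interval, FLRW is a solution $W'=O(e^{-s})$ of the same system.

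After enlarging $R$, the uniqueness part of the lemma shows that our solution is exactly FLRW for $-7/2\le X\le-5/2$, $r\ge R$. We continue it by the FLRW solution to all $X\le-3$.

\subsection{The $0<w<1$ case: near region}
\label{near}

We now continue the solution, for $X$ near $0$, from $r=R$ down to $r_0=r_h/2$. The only danger is a sonic point, where $\Delta_-=0$. We avoid it by taking $b_0$ large.

On $X=0$ we have $\rho=\beta=0$ and $m=M$, and the terms with $X\partial_X$ drop out. The average of the two equations (\ref{Q}) becomes the scalar equation
\begin{equation}
\partial_s\varphi=\tfrac12(S_++S_-)(\varphi)+e^{-s}F(s,\varphi).
\end{equation}
Here $|F|\le C_0$ for all $r\ge2$ and all real $\varphi$, and $C_0$ does not depend on $b_0$. The right side is bounded, so $\varphi$ extends down to $r=2$. The function $\varphi_0$ solves the same equation without $F$. Applying Eq.~(\ref{est}) to $\varphi-\varphi_0$ and letting $s_1\to\infty$, we find
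\begin{equation}
|\varphi-\varphi_0|\le\frac{C_0}{(1-\gamma)\,r}\qquad(X=0,\ r\ge2).
\end{equation}
By Eq.~(\ref{Psi}), the value of $z$ at $r=2$ therefore tends to zero as $b_0\to\infty$.

On $r_0\le r\le2$ we use $y=z^2$. Eliminating $\partial_r\ln n$ from Eqs.~(\ref{AB}) at $X=0$ gives
\begin{equation}
\frac{dy}{dr}=2y\;\frac{4w\lambda y+yf_0'\left[1+w-(1-w)f_0y\right]-2w(1-f_0^2y^2)/r}{(1-f_0y)^2-w(1+f_0y)^2}.
\end{equation}
This equation is regular near $y=0$, because $w\ne1$, and $y\equiv0$ solves it. By continuous dependence, a solution with small $y(2)>0$ exists on $[r_0,2]$, stays positive, and obeys $|f_0|y<(1-c)/(1+c)$. We fix $b_0$ large enough for this. Then $\Delta_\pm>0$ on $[r_0,2]$. The same holds for $r\ge2$, where $f_0<0$. The remaining unknown $\ln\tilde n$ follows from Eqs.~(\ref{AB}) by a quadrature. We thus have a solution on the whole ray $X=0$, $r\ge r_0$.

To widen the ray to a strip, we use the scale invariance of $X\partial_X$. Let $\varpi(x)$ be smooth and periodic, with $\varpi(x)=x$ for $|x|\le1$. In the reduced system, written in the diagonal form (\ref{grav}), (\ref{char}), replace
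\[
X\partial_X\to\varpi(x)\,\partial_x,\qquad X^{2N}\to\left(\epsilon\varpi(x)\right)^{2N}.
\]
As data at $r=R$, take the far solution evaluated at $X=\epsilon\varpi(x)$. Regard $\epsilon$ as an additional unknown with $\partial_r\epsilon=0$. This is a diagonal hyperbolic system on a circle, and its data depend smoothly on $\epsilon$. For $\epsilon=0$ it is solved on $[r_0,R]$ by the $x$-independent solution just found. Hence it has a smooth solution on $[r_0,R]$ for small $\epsilon>0$.

For $|x|\le1$ this is a solution of the reduced system itself, with $X=\epsilon x$. It joins the far solution smoothly, since the equations determine all $r$ derivatives at $r=R$ from the common data. Both $\mathcal C=0$ and Eq.~(\ref{flat}) carry over from $r\ge R$.

\section{Global Structure}

For $0<w<1$ we now have a smooth solution on
\begin{equation}
\{|X|\le\epsilon,\ r\ge r_0\}\ \cup\ \{X\le\epsilon,\ r\ge R\}.
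\label{dom}
\end{equation}
It is FLRW for $X\le-3$, and $\rho>0$ for $X\ne0$. Section~\ref{hor} extends it smoothly through $\mathcal H$. It remains to find a spacelike slice in this domain and to identify the event horizon.

Because $f_0$ is concave, the vacuum value of $g_{XX}$ in Eq.~(\ref{ext}) is nonnegative. By Eq.~(\ref{flat}), $g_{XX}$ is therefore bounded below on $|X|\le\epsilon$, $r_0\le r\le2R$, uniformly in $Y$. The line $Y=1-LX$ has a tangent of squared norm $g_{XX}+2Le^\beta/\kappa$, so it is spacelike there for large $L$. Along it $r=r_h-X+LX^2$, and for large $L$ it reaches $r=2R$ at some $X\in(-\epsilon,0)$.

We build a slice $\Sigma$ from three pieces, with $X$ decreasing throughout. It starts at a small $X_*>0$, where $Y>0$ and $r>r_0$, and follows this line out to $r=2R$. It then follows $r=2R$, which is spacelike because $f<0$, as far as $X=-3$. From there it follows a slice of constant cosmic time to spatial infinity. The radial spacelike vectors with $dX<0$ form a convex cone, so the two corners can be rounded off. The result is a smooth spacelike graph $Y=Y_\Sigma(X)$. Our spacetime is
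\begin{equation}
\mathcal M=\{X<X_*,\ Y\ge Y_\Sigma(X),\ r>r_0\},
\end{equation}
and it lies over the domain (\ref{dom}).

Every point of $\mathcal M$ with $X<0$ lies on an outgoing ray $X=\text{const}$ that reaches $r=\infty$. Its affine length $\int e^\beta dr$ is infinite, since $\beta\to0$. On the other hand, $\nabla X$ is null and past directed, so $X$ never decreases along a future directed causal curve. In the part $X\ge0$ of $\mathcal M$ we have $Y>0$, and hence $r\le r_h$. So $\mathcal H$ is the event horizon. Together with Sec.~\ref{hor}, this proves (i)--(iv) and completes the proof of the main theorem.

\section{Summary}

We have proved that a flat FLRW universe with $\Lambda>0$ and $P=w\rho$, $0\le w<1$, can contain a black hole whose event horizon has exactly constant area. The mass can be any $M<1/(3\sqrt\Lambda)$. The metric is smooth, the dominant energy condition holds, and there is no vacuum cavity. Dust allows the same for $\Lambda=0$. Compared with the formal series of Ref.~\cite{DRV}, the horizon is static along its whole length, and the solution is shown to exist all the way to the Friedmann region and to future infinity. These spacetimes are also perfect fluid counterexamples to the claim that a static event horizon in a time-dependent geometry must be singular \cite{FR}.

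The solutions are special, and we make no claim that they are stable. Near the hole the fluid streams outwards, and traced to the past it emerges from a white hole. Its velocity becomes null on the horizon, and the first no-go theorem shows that some such degeneration is unavoidable. For $w>0$ the exactly FLRW region of $\mathcal M$ lies beyond the cosmological horizon of the hole. The second no-go theorem shows, under the bound (\ref{bound}), that for $\Lambda=0$ and $w>0$ a static horizon cannot stay in causal contact with the Friedmann region. We have not settled global existence for $w<0$, or for $w=1$ with $\Lambda>0$.

\end{document}
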